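\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\Q{\mathbb Q}\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\T{\mathbb T}\def\LL{\mathcal L}\def\E{\mathcal E}\def\K{\mathcal K}
\def\geq{\geqslant}\def\leq{\leqslant}

\begin{document}

\title[Topological invariance of weights]{Topological invariance of the weights and of the {\L}ojasiewicz exponent in at most five variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two semi-weighted homogeneous functions $(\C^n,0)\to(\C,0)$, where $n\leq 5$, have the same embedded topological type if and only if they have the same weights. The same holds in every dimension for functions of corank at most five. Hence the {\L}ojasiewicz exponent, the multiplicity and the spectrum are topological invariants in this class.
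\end{abstract}

\maketitle

\section{Introduction}

Let $f:(\C^n,0)\to(\C,0)$ be an analytic germ with an isolated singularity. Its \emph{{\L}ojasiewicz exponent} $\LL_0(f)$ is the least $\alpha$ such that $\Vert x\Vert^\alpha\leq C\Vert\nabla f(x)\Vert$ near the origin, for some constant $C$. By Teissier \cite{Te}, the degree of $C^0$-determinacy of $f$ is $[\LL_0(f)]+1$. Two germs $f$ and $g$ are \emph{topologically equivalent} if some homeomorphism of $(\C^n,0)$ maps $f^{-1}(0)$ onto $g^{-1}(0)$. It is a classical question whether this forces $\LL_0(f)=\LL_0(g)$.

Suppose that $f$ is semi-weighted homogeneous of degree $1$ with weights $w_1,\dots,w_n\in(0,\frac12]$. The natural approach to the question then has two steps. The first is the formula
\begin{equation}\label{formula}
\LL_0(f)=\frac{1}{\min\{w_1,\dots,w_n\}}-1.
\end{equation}
Krasi\'nski, Oleksik and P{\l}oski \cite{KOP} proved it for weighted homogeneous polynomials in three variables. Bivi\`a-Ausina and Encinas \cite{BE} conjectured it in general and proved it under a condition on the support of $f$. Brzostowski \cite{Br} proved the general case (see also \cite{Ab}).

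The second step is to recover the weights from the topological type. This was done by Yoshinaga and Suzuki \cite{YS} for $n=2$, and by Saeki \cite{Sa88} and Yau \cite{Ya} for $n=3$. The arguments for $n=3$ use the link as a Seifert $3$-manifold. For $n\geq4$ the link is simply connected, and the characteristic polynomial of the monodromy does not determine the weights (Example \ref{example}). As far as we know, the second step has not been carried out for any $n\geq4$. The weights are known to be constant in $\mu$-constant families \cite{Va}. For Brieskorn polynomials see \cite{BS, FMS}.

In this paper we carry out the second step for $n=4$ and $n=5$, and in every dimension for germs of corank at most five (Theorem \ref{main}). This classifies these germs topologically. It follows that their {\L}ojasiewicz exponents and multiplicities are topological invariants (Corollary \ref{invariants}). In contrast, topologically equivalent isolated singularities in $\C^4$ with multiplicities four and five have recently been announced \cite{OA}. Our result does not decide the case of larger corank, and it requires both germs to be semi-weighted homogeneous.

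The proof uses only the real Seifert form. From it one obtains the products of Milnor and Orlik \cite{MO} and certain products of cotangents, which Blanl{\oe}il and Saeki \cite{BS} used to study cobordism of Brieskorn knots. Recovering rotation numbers from such products by Franz's independence lemma is the method of Atiyah and Bott for lens spaces \cite{AB}. That lemma does not apply directly here, because the weights have different denominators, and a weight with odd denominator can make the relevant products vanish (Remark \ref{obstacle}). We show that the ambiguity left by these missing equations has a Galois symmetry which is incompatible with the Milnor--Orlik products.

\section{The Seifert form of a semi-weighted homogeneous function}

\begin{defn}
Let $w_1,\dots,w_n\in\Q\cap(0,\frac12]$. A germ $f$ is \emph{semi-weighted homogeneous with weights $w_1,\dots,w_n$} if $f=f_0+f_1$, where $f_0$ has an isolated singularity, every monomial of $f_0$ has weighted degree $1$, and every monomial of $f_1$ has weighted degree greater than $1$.
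\end{defn}

The bound $w_i\leq\frac12$ is the usual normalization, written $d\geq2w_i$ in \cite{BE}. The corank of $f$ is the number of weights smaller than $\frac12$. The spectral numbers $\alpha_1,\dots,\alpha_\mu\in(0,n)$ of $f$ are given by
\begin{equation}\label{spectrum}
\sum_{j=1}^\mu t^{\alpha_j}=\prod_{i=1}^n\frac{t^{w_i}-t}{1-t^{w_i}}
\end{equation}
(see \cite{St, Va}). The germ $f^*(x)=\overline{f(\bar x)}$ has the same weights as $f$. We denote by $L_f$ the Seifert form of $f$, and by $\operatorname{den}(w)$ the denominator of a rational number $w$ in lowest terms.

We use the following known facts.

\begin{thm}\label{known}
Let $f,g:(\C^n,0)\to(\C,0)$ be semi-weighted homogeneous.
\begin{enumerate}
\item[(a)] \textnormal{\cite{Ki, Sa89}} If $f$ and $g$ are topologically equivalent, then $L_f$ is isomorphic to $\pm L_g$ or to $\pm L_{g^*}$.
\item[(b)] \textnormal{\cite{St, Ne}} If $L_f\cong L_g$ over $\R$, then the spectra of $f$ and $g$ agree modulo $2$. If $L_f\cong -L_g$ over $\R$, then they agree modulo $2$ after a translation by $1$.
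\item[(c)] \textnormal{\cite{Ok, DG}} If $f$ and $g$ have the same weights, then they are joined by a topologically trivial family, and $L_f\cong L_g$.
\end{enumerate}
\end{thm}

\begin{prop}\label{products}
Let $f$ and $g$ be semi-weighted homogeneous with weights $w_1,\dots,w_n$ and $w'_1,\dots,w'_n$. Suppose that $L_f\cong\pm L_g$ over $\R$. Then, for every $u\geq2$,
\begin{equation}\label{MO}
\prod_{\operatorname{den}(w_i)=u}\Big(1-\frac1{w_i}\Big)=\prod_{\operatorname{den}(w'_i)=u}\Big(1-\frac1{w'_i}\Big).
\end{equation}
Moreover, if $k$ is odd and is not divisible by the denominator of any weight of $f$ or $g$, then
\begin{equation}\label{cot}
\prod_{i=1}^n\Big|\cot\frac{\pi kw_i}{2}\Big|=\prod_{i=1}^n\Big|\cot\frac{\pi kw'_i}{2}\Big|\neq0.
\end{equation}
\end{prop}

\begin{proof}
Set $S_f(k)=\sum_je^{\pi \mathrm i k\alpha_j}$. By Theorem \ref{known}(b), we have $S_f(k)=S_g(k)$ for even $k$ and $S_f(k)=\pm S_g(k)$ for odd $k$. By (\ref{spectrum}),
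$$
S_f(k)=\prod_{i=1}^n\ \lim_{s\to k}\,e^{\pi\mathrm i s/2}\,\frac{\sin(\pi s(1-w_i)/2)}{\sin(\pi sw_i/2)}.
$$
For odd $k$ as in the statement this gives (\ref{cot}). For $k=2m$, the $i$-th factor is $1/w_i-1$ if $mw_i\in\Z$, and $-1$ otherwise. Hence
$$
S_f(2m)=(-1)^n\prod_{\operatorname{den}(w_i)\mid m}\Big(1-\frac1{w_i}\Big),
$$
and (\ref{MO}) follows by induction on $u$.
\end{proof}

\begin{rem}\label{obstacle}
Let $0<w<\frac16$. By the triplication formula for the cotangent, the two lists
$$
\textstyle(\frac13,\ w,\ \frac12,\ \frac12)\qquad\text{and}\qquad(\frac13,\ 3w,\ \frac13-w,\ \frac13+w)
$$
satisfy all the equations (\ref{cot}). The common weight $\frac13$ removes the equations with $3\mid k$, which would distinguish them. Thus (\ref{MO}) and (\ref{cot}) have to be used together.
\end{rem}

\section{Relations among weights with the same denominator}

Let $\T=\Q/2\Z$. We call a function $\eta$ on $\T$ \emph{symmetric} if it vanishes on the integers and
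$$
\eta(-x)=\eta(x),\qquad \eta(x+1)=-\eta(x).
$$
Such a function vanishes at $\frac12$. It is determined by its values on $(0,\frac12)$, and these are arbitrary. Two examples are given, for $0<w<1$, by
$$
\ell(w)=\log\Big(\frac1w-1\Big),\qquad \lambda(w)=\log\Big|\cot\frac{\pi w}2\Big|.
$$
The formula for $\lambda$ holds at every non-integral point of $\T$.

If $\eta$ and $\theta$ are symmetric and $\eta$ has finite support, we set
$$
\Vert\eta\Vert=\sum_{0<w<1/2}|\eta(w)|,\qquad
\langle\eta,\theta\rangle=\sum_{0<w<1/2}\eta(w)\theta(w)=\frac14\sum_{x\in\T}\eta(x)\theta(x).
$$
Let $k$ be odd, with $kx\notin\Z$ for all $x$ in the support of $\eta$. Then $(k_*\eta)(x)=\sum_{ky=x}\eta(y)$ is symmetric, and we define
$$
\rho_\eta(k)=\langle k_*\eta,\lambda\rangle=\sum_{0<w<1/2}\eta(w)\lambda(kw).
$$

Let $u\geq3$. A symmetric function has \emph{level $u$} if it is supported on points of denominator $u$. We identify it with the function $v\mapsto\eta(v/u)$ on $G_u=(\Z/2u)^*$, and expand it in characters of $G_u$. Every character $\chi$ that occurs satisfies $\chi(-1)=1$. If $u$ is even, it also satisfies $\chi(1+u)=-1$.

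The group $\overline G_u=(\Z/u)^*/\{\pm1\}$ parametrizes the numbers in $(0,\frac12)$ with denominator $u$, and $|\eta|$ descends to it. We write $\overline A$ for the image in $\overline G_u$ of a subgroup $A\subseteq G_u$. Euler's function is denoted by $\varphi$.

\begin{defn}
A \emph{relation of level $u$} is a non-zero integer-valued function $\eta$ of level $u$ such that $\Vert\eta\Vert$ is even and $\langle\eta,\ell\rangle=0$.
\end{defn}

We set
$$
\E=\{3,5,7,9,15,21\}\cup\{12,20,24,28,30,42,60,66,78,84,120,168\}.
$$

\begin{lem}\label{basic}
Let $\eta$ be a relation of level $u$. Then:
\begin{enumerate}
\item[(a)] $\Vert\eta\Vert\geq4$, and if $\Vert\eta\Vert=4$ then $\rho_\eta(1)\neq0$;
\item[(b)] $\eta$ takes both positive and negative values on $G_u$;
\item[(c)] $u\notin\E$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $\ell$ is positive and injective on $(0,\frac12)$, so $\Vert\eta\Vert\neq2$. Write $\lambda=h\circ\ell$ on the real interval $(0,\frac12]$. Then $h(0)=0$ and, by the product formula for the cosine,
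$$
\frac1{h'(\ell(w))}=\frac{\sin\pi w}{\pi w(1-w)}=\frac4\pi\prod_{j\geq1}\Big(1-\frac{(1-2w)^2}{(2j+1)^2}\Big).
$$
The right hand side increases with $w$, while $\ell$ decreases. Hence $h$ is strictly convex.

If $\Vert\eta\Vert=4$, the equation $\langle\eta,\ell\rangle=0$ reads $t_1=t_2+t_3+t_4$ or $t_1+t_2=t_3+t_4$, where all $t_i>0$ and no number appears on both sides. By strict convexity, the numbers $h(t_i)$ do not satisfy the same equation.

(b) If $u$ is even, multiplication by $1+u$ changes the sign of $\eta$. If $u$ is odd, then $\langle\eta,\ell\rangle=0$ means that
$$
\prod_{0<v<u,\ v\text{ odd}}\Big(\frac{u-v}{v}\Big)^{\eta(v/u)}=1.
$$
Each fraction has positive $2$-adic valuation, so both signs occur.

(c) We check that, for $u\in\E$, the fractions $(u-v)/v$ with $0<v<u/2$ and $\gcd(u,v)=1$ are multiplicatively independent. If $u-v$ is prime, it exceeds $u/2$ and appears in no other fraction, so this fraction can be discarded. Nothing remains for $u=3,12,20,24,30$. In the other cases the remaining fractions are the following.
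$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{r|l@{\qquad}r|l}
5&4 & 60&\frac{49}{11}\\
7&6,\ \frac43 & 66&65,\ \frac{49}{17},\ \frac{35}{31}\\
9&8 & 78&77,\ \frac{55}{23},\ \frac{49}{29}\\
15&14,\ \frac87 & 84&\frac{65}{19},\ \frac{55}{29}\\
21&20,\ \frac{16}5 & 120&119,\ \frac{91}{29},\ \frac{77}{43}\\
28&27,\ \frac{25}3,\ \frac{15}{13} & 168&\frac{85}{83},\ \frac{95}{73},\ \frac{115}{53},\ \frac{121}{47},\ \frac{125}{43},\ \frac{143}{25},\ \frac{145}{23},\ \frac{155}{13}\\
42&\frac{25}{17} & &
\end{array}
$$
The prime factorizations show that each list is independent.
\end{proof}

For an odd prime $p$ dividing $u$, let $K_p=\{k\in G_u: k\equiv1 \bmod 2u/p\}$.

\begin{lem}\label{fibres}
Let $\eta$ be a $K_p$-invariant relation of level $u$. Then $\Vert\eta\Vert\neq4$. If $p^2\mid u$, then also $\Vert\eta\Vert\neq6$.
\end{lem}

\begin{proof}
If $u\leq2p$, then $G_u=\pm K_p$ and $\eta$ is constant, contrary to Lemma \ref{basic}(b). So $u/p\geq3$. Then $K_p$ embeds in $\overline G_u$, and $|K_p|$ divides $\Vert\eta\Vert$.

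Let $x\in\T$ have denominator $u$. If $p^2\mid u$, its orbit $K_px$ consists of the $p$ points of $x+\frac2p\Z$. Otherwise exactly one of these points, say $x_0$, has denominator $u/p$, and the orbit consists of the other $p-1$. Put
$$
P(x)=\exp\sum_{z\in K_px}\ell(z).
$$
Then $P(-x)=P(x)$ and $P(x+1)=1/P(x)$. If $\Vert\eta\Vert=|K_p|$, the equation $\langle\eta,\ell\rangle=0$ says that $P(x)=1$ for some $x$. If $\Vert\eta\Vert=2|K_p|$, it says that $P(x)=P(x')$ for some $x,x'$ with $K_px'\neq\pm K_px$. There are three cases to exclude.

\smallskip
\emph{Case 1: $p=3$, $9\nmid u$, $\Vert\eta\Vert=4$.} Write $x_0=\pm y/3$ with $0<y<3$. Then $y$ is a $3$-adic integer divisible by $3$. On the intervals $(0,1)$, $(1,2)$ and $(2,3)$, the value of $P(x)$ is respectively
$$
\frac{1-y^2}{4-y^2},\qquad \frac{y^2-1}{(4-y)(2-y)},\qquad \frac{4-(3-y)^2}{1-(3-y)^2}.
$$
These are congruent to $7$, $1$ and $4$ modulo $9$. Each function is strictly monotone on its interval. Hence $P(x)$ determines $y$, and therefore $\pm K_px$.

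\smallskip
\emph{Case 2: $p=5$, $25\nmid u$, $\Vert\eta\Vert=4$.} Replacing $x$ by $x+1$ if necessary, write $x_0=\pm y/5$ with $0<y<\frac52$. The denominator of $y$ is $u/5\geq3$. On $(0,1)$, $(1,2)$ and $(2,\frac52)$, the value of $P(x)$ is respectively
$$
\frac{(9-y^2)(1-y^2)}{(16-y^2)(4-y^2)},\quad
\frac{(9-y^2)(y^2-1)}{(4-y^2)(4-y)(6-y)},\quad
\frac{(3-y)(7-y)(y^2-1)}{(y^2-4)(4-y)(6-y)}.
$$
The first is smaller than $1$. The second equals $1$ only if $2y^3-6y^2-8y+21=0$, and the third only if $2y=5$. Neither equation has a rational root with denominator at least $3$.

\smallskip
\emph{Case 3: $p=3$, $9\mid u$, $\Vert\eta\Vert=6$.} Write $3x=\pm y$ with $0<y<1$. Then
$$
P(x)=\frac{3-y}{y}\cdot\frac{1-y^2}{4-y^2}
$$
is strictly decreasing in $y$, so it determines $\pm K_px$.
\end{proof}

We now turn to the sums $\rho_\eta$. Let $p$ be an odd prime dividing $u$, and write $u=p^em$ with $p\nmid m$. The \emph{decomposition group} $D_p\subseteq G_u$ consists of the classes that are congruent to a power of $p$ modulo $2m$. A character $\chi$ of $G_u$ is trivial on $D_p$ if and only if the associated primitive character $\chi_0$ satisfies $\chi_0(p)=1$.

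We recall a classical formula (see \cite[Theorem 4.9 and \S8.1]{Wa}). Let $\chi$ be a non-trivial even character modulo $N$ with conductor $F$, and let $\zeta_N=e^{2\pi\mathrm i/N}$. Then
\begin{equation}\label{dirichlet}
\sum_{a\in(\Z/N)^*}\chi(a)\log|1-\zeta_N^a|=\prod_{p\mid N}\big(1-\chi_0(p)\big)\sum_{a\in(\Z/F)^*}\chi_0(a)\log|1-\zeta_F^a|.
\end{equation}
The last sum is non-zero because $L(1,\overline{\chi_0})\neq0$. The next result is a version of Franz's lemma in which some of the equations are missing.

\begin{prop}\label{franz}
Let $\K$ be a finite set of odd integers greater than $1$, and let $\eta$ have level $u$. Suppose that $\rho_\eta(k)=0$ for every odd $k$ that is divisible neither by $u$ nor by an element of $\K$. Let $\chi\neq1$ occur in $\eta$. Then there is a proper divisor $\kappa\in\K$ of $u$ such that $\chi$ is trivial on $D_p$ for every prime $p\mid\kappa$.
\end{prop}

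\begin{proof}
Let $c$ be the largest divisor of $u$ composed of odd primes $p$ for which $\chi$ is trivial on $D_p$, and put $m=u/c$. Then $\chi$ factors through $(\Z/2m)^*$, so $m\geq3$. Moreover $\chi_0(p)\neq1$ for every odd prime $p\mid m$. We claim that
$$
\Lambda=\sum_{a\in G_m}\chi(a)\lambda(a/m)\neq0.
$$
Put $\zeta=\zeta_{2m}$, so that $\lambda(a/m)=\log|1+\zeta^a|-\log|1-\zeta^a|$.

If $m$ is even, then $-\zeta^a=\zeta^{a(1+m)}$ and $\chi(1+m)=-1$. Thus the conductor of $\chi$ is even, and $\Lambda$ is $-2$ times the sum (\ref{dirichlet}) for $N=2m$.

If $m$ is odd, then $\omega=-\zeta$ is a primitive $m$-th root of unity, and $\lambda(a/m)=2\log|1-\omega^a|-\log|1-\omega^{2a}|$. Up to a root of unity, $\Lambda$ is $2-\overline{\chi_0}(2)$ times the sum (\ref{dirichlet}) for $N=m$. The claim follows in both cases.

Now, for some constant $C>0$,
$$
\sum_{k\in G_u}\chi(k)\rho_\eta(ck)=C\,\Lambda\sum_{v\in G_u}\eta(v/u)\overline\chi(v)\neq0.
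$$
So $\rho_\eta(ck)\neq0$ for some $k\in G_u$, which we may represent by an integer prime to all elements of $\K$. Since $u\nmid ck$, some $\kappa\in\K$ divides $c$.
\end{proof}

\begin{lem}\label{orbits}
Suppose that there is a non-constant $D_p$-invariant function of level $u$. Then $u\in\E$ in each of the following cases:
\begin{enumerate}
\item[(a)] $|\overline D_p|\leq4$, or $u$ is even and $|\overline D_p|\leq8$;
\item[(b)] $u$ has an odd prime factor smaller than $p$, and either $|\overline D_p|\leq6$, or $u$ is even and $|\overline D_p|\leq12$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $u=p^em$ with $p\nmid m$. If $m\leq2$, then $G_u=\pm D_p$ and every invariant function is constant. So $m\geq3$, and $|\overline D_p|=\varphi(p^e)r$, where $r\geq1$ is least with $p^r\equiv\pm1 \bmod m$. For odd $u$ this gives $u=15$ in case (a), and $u\in\{15,21\}$ in case (b).

Let $u$ be even. Then $1+u\notin\pm D_p$, since otherwise every invariant function of level $u$ would vanish. Hence $2m$ divides $p^r-1$ or $p^r+1$. Recall that $4\mid2m$ and $2m\geq8$. In case (a) the possibilities are
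$$
p^e=3,\ m\in\{4,8,10,14,20,40\};\qquad p^e=5,\ m\in\{4,6,12\};\qquad p^e=7,\ m=4.
$$
In case (b) they are
$$
p^e=5,\ m\in\{6,12\};\qquad p^e=7,\ m\in\{6,12,24\};\qquad p^e\in\{11,13\},\ m=6.
$$
All the resulting values of $u$ belong to $\E$.
\end{proof}

\begin{lem}\label{cover}
Let $\eta$ be an integer-valued function of level $u$, and let $A$, $A'$, $B$ be subgroups of $G_u$.
\begin{enumerate}
\item[(a)] Suppose that every character occurring in $\eta$ is trivial on $A$ or on $B$, and that $\eta$ is not $A$-invariant. Then there is a non-constant $B$-invariant function of level $u$, and $|\overline B|\leq2\Vert\eta\Vert$. If $u$ is odd, then $|\overline B|\leq\Vert\eta\Vert$.
\item[(b)] Suppose that $u$ is odd, that every character occurring in $\eta$ is trivial on $A$, $A'$ or $B$, and that one of them is trivial on neither $A$ nor $A'$. Then $|\overline B|\leq2\Vert\eta\Vert$.
\end{enumerate}
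\end{lem}

\begin{proof}
Let $S\subseteq\overline G_u$ be the support of $|\eta|$, so that $|S|\leq\Vert\eta\Vert$.

(a) Choose a character $\chi$ occurring in $\eta$ and $a\in A$ with $\chi(a)\neq1$. The function $\delta(x)=\eta(ax)-\eta(x)$ is non-zero, has mean zero and is $B$-invariant. Fix $x$ with $\delta(x)\neq0$. For every $b\in\overline B$, one of $bx$ and $abx$ lies in $S$. Hence $|\overline B|\leq2|S|$.

If $u$ is odd, then $\overline G_u=G_u/\{\pm1\}$. Also $a\notin\pm B$, because $\chi$ is trivial on $\pm B$. So the cosets $\overline Bx$ and $\overline Bax$ are disjoint, and $|\overline B|\leq|S|$.

(b) Choose $\chi$ occurring in $\eta$, $a\in A$ and $a'\in A'$ with $\chi(a)\neq1$ and $\chi(a')\neq1$. The function
$$
\delta(x)=\eta(aa'x)-\eta(ax)-\eta(a'x)+\eta(x)
$$
is non-zero and $B$-invariant. If $\delta(x)\neq0$, then for every $b\in\overline B$ one of $bx$, $abx$, $a'bx$, $aa'bx$ lies in $S$. Since $a\notin\pm B$, a point of $S$ belongs to at most two of the four corresponding cosets of $\overline B$. Hence $|\overline B|\leq2|S|$.
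\end{proof}

\section{Topological invariance of the weights}

\begin{thm}\label{main}
Let $f,g:(\C^n,0)\to(\C,0)$ be semi-weighted homogeneous. Suppose that $n\leq5$ or, more generally, that
$$
\operatorname{corank}f+\operatorname{corank}g\leq10.
$$
Then the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $f$ and $g$ are topologically equivalent;
\item[(b)] $L_f\cong\pm L_g$ over $\R$;
\item[(c)] $f$ and $g$ have the same weights, up to order.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{known}, and because $g$ and $g^*$ have the same weights, it suffices to prove that (b) implies (c).

For $0<w<\frac12$, let $\nu(w)$ be the number of weights of $f$ equal to $w$ minus the number of weights of $g$ equal to $w$. Extend $\nu$ to a symmetric function, and write $\nu=\sum_u\nu_u$ with $\nu_u$ of level $u$. Let $s$ be the number of weights smaller than $\frac12$ that $f$ and $g$ have in common, counted with multiplicity. The hypothesis on the coranks says that
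\begin{equation}\label{budget}
\Vert\nu\Vert+2s\leq10.
\end{equation}

Let $\K$ be the set of odd denominators of weights of $f$ or $g$. Call an odd integer \emph{admissible} if no element of $\K$ divides it. By (\ref{cot}),
\begin{equation}\label{vanish}
\rho_\nu(k)=0\qquad\text{for every admissible }k.
\end{equation}
Comparing absolute values and signs in (\ref{MO}), we see that every non-zero $\nu_u$ is a relation of level $u$.

Suppose that $\nu\neq0$. By Lemma \ref{basic} and (\ref{budget}), one or two levels occur in $\nu$, and they do not belong to $\E$.

\medskip
\noindent\emph{Case I: $\nu=\nu_u$.} Since $\rho_\nu(1)=0$, Lemma \ref{basic}(a) gives $\Vert\nu\Vert\geq6$, so $s\leq2$. By Lemma \ref{basic}(b), $\nu$ is not constant. Proposition \ref{franz} then shows that some $\kappa\in\K$ is a proper divisor of $u$. Every such $\kappa$ is the denominator of a common weight. Hence $s\geq1$ and $\Vert\nu\Vert\leq8$.

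Choose one prime factor of each such $\kappa$. If this produces a single prime $p$, then $\nu$ is $D_p$-invariant by Proposition \ref{franz}. Otherwise it produces two primes $p<q$. Then $\Vert\nu\Vert=6$, and every character occurring in $\nu$ is trivial on $D_p$ or on $D_q$. If $\nu$ were not $D_p$-invariant, Lemma \ref{cover}(a) with $B=D_q$ and Lemma \ref{orbits}(b) would give $u\in\E$. So $\nu$ is $D_p$-invariant in both situations.

It follows that $|\overline D_p|\leq\Vert\nu\Vert\leq8$. By Lemma \ref{orbits}(a), $u$ is odd and $|\overline D_p|>4$. Hence the support of $\nu$ in $G_u$ is a single coset of $\pm D_p$, on which $\nu$ is constant. This contradicts Lemma \ref{basic}(b).

\medskip
\noindent\emph{Case II: $\nu=\nu_u+\nu_{u'}$, with $u\neq u'$ and both terms non-zero.} By (\ref{budget}), either both terms have norm $4$ and $s\leq1$, or their norms are $4$ and $6$ and $s=0$. Below, units modulo an integer are always represented by integers prime to the elements of $\K$.

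\smallskip
\emph{Step 1: $u$ and $u'$ have the same $2$-adic valuation.} Suppose that the valuation of $u$ is the larger one. Let $N=\operatorname{lcm}(u,u')$ and $k\equiv1+N \bmod 2N$. Then $kx=x+1$ if $x$ has denominator $u$, and $kx=x$ if $x$ has denominator $u'$. Applying (\ref{vanish}) to $1$ and to $k$, we obtain $\rho_{\nu_u}(1)=\rho_{\nu_{u'}}(1)=0$. One of the two terms has norm $4$, so this contradicts Lemma \ref{basic}(a).

\smallskip
Label the two levels so that $u\nmid u'$. Put $u_0=\gcd(u,u')$ and
$$
K=\{k\in G_u:k\equiv1\bmod 2u_0\}.
$$

\emph{Step 2: $\nu_u$ is $K$-invariant.} Let $\chi$ occur in $\nu_u$, and suppose that $\chi(a)\neq1$ for some $a\in K$. By the Chinese remainder theorem we may assume that $a\equiv1\bmod 2u'$. Then
$$
\eta=a_*\nu-\nu=a_*\nu_u-\nu_u
$$
has level $u$, and $\chi$ occurs in it. Moreover $\rho_\eta(k)=\rho_\nu(ak)-\rho_\nu(k)=0$ for all admissible $k$. By Proposition \ref{franz}, every character occurring in $\nu_u$ is therefore trivial on one of the following groups:
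\begin{itemize}
\item the group $K$;
\item the group $D_p$, where $p$ is a fixed prime factor of the denominator $\kappa$ of the common weight (present only if $s=1$ and $\kappa$ is an odd divisor of $u$);
\item the group $B=\prod_{q\mid u'}D_q$ (present only if $u'$ is an odd divisor of $u$).
\end{itemize}

We first show that $B$ is not needed. Suppose that a character occurring in $\nu_u$ is trivial on $B$ and on no other group of this list. Then $u'$ is odd, and so is $u$ by Step 1. Let $u_1$ be the largest divisor of $u$ composed of primes dividing $u'$. The group $B$ contains the factor $(\Z/u_1)^*$ of $G_u$. As $B\neq G_u$, we have $u/u_1\geq3$, so this factor embeds in $\overline G_u$. Since $u'\notin\{3,5,7,9,15\}$, we get
$$
|\overline B|\geq\varphi(u')\geq10.
$$
If $D_p$ is present, then $\Vert\nu_u\Vert=4$ and Lemma \ref{cover}(b) gives $|\overline B|\leq8$. If it is not present, Lemma \ref{cover}(a) gives $|\overline B|\leq6$. Both bounds are impossible.

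Thus, if $\nu_u$ is not $K$-invariant, then $D_p$ is present, $\Vert\nu_u\Vert=4$, and every character occurring in $\nu_u$ is trivial on $K$ or on $D_p$. Lemmas \ref{cover}(a) and \ref{orbits}(a) then give $u\in\E$, a contradiction.

\smallskip
\emph{Step 3: the shape of the two levels.} By Step 1, the integer $m=u/u_0>1$ is odd. For every prime $p\mid m$ we have $K_p\subseteq K$. By Step 2 and Lemma \ref{fibres}, $\Vert\nu_u\Vert=6$ and $p^2\nmid u$ for every such $p$. Hence $\Vert\nu_{u'}\Vert=4$ and $s=0$.

If $u'\nmid u$, the same argument with the two levels exchanged would give $\Vert\nu_{u'}\Vert=6$. So $u=mu'$, with $m$ odd and prime to $u'$.

\smallskip
\emph{Step 4: conclusion.} Consider
$$
\beta=m_*\nu=m_*\nu_u+m_*\nu_{u'},
$$
which has level $u'$. Multiplication by $m$ permutes the points of denominator $u'$, so $\Vert m_*\nu_{u'}\Vert=4$. On the points of denominator $u$, its fibres are the $K$-orbits. By Step 2, $\Vert m_*\nu_u\Vert=6$, and the values of $m_*\nu_u$ are divisible by $|K|\geq2$. Therefore $\beta\neq0$, and its support in $\overline G_{u'}$ has at most $3+4=7$ elements.

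Since $s=0$, we have $\K\subseteq\{u,u'\}$. So $mk$ is admissible whenever $k$ is odd and $u'\nmid k$, and then $\rho_\beta(k)=\rho_\nu(mk)=0$. By Proposition \ref{franz}, applied with the empty set, $\beta$ is a non-zero constant $b$ on $G_{u'}$. Hence $u'$ is odd and $\varphi(u')\leq14$. As $u'\notin\E$, this leaves $u'=11$ and $u'=13$. In both cases $u'$ is prime, so
$$
\rho_\beta(1)=\frac b2\log\prod_{a=1}^{u'-1}\frac{|1-\zeta_{u'}^a|}{|1+\zeta_{u'}^a|}=\frac b2\log u'\neq0.
$$
This contradiction excludes Case II.

\medskip
We conclude that $\nu=0$. Thus $f$ and $g$ have the same weights smaller than $\frac12$. Since each has $n$ weights, (c) follows.
\end{proof}

\begin{cor}\label{invariants}
Let $f,g:(\C^n,0)\to(\C,0)$ be topologically equivalent semi-weighted homogeneous functions. Suppose that $n\leq5$, or that both have corank at most $5$. Then
$$
\LL_0(f)=\LL_0(g).
$$
Moreover, $f$ and $g$ have the same degree of $C^0$-determinacy, the same spectrum and the same multiplicity, and they are joined by a topologically trivial family.
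\end{cor}

\begin{proof}
The weights agree by Theorem \ref{main}. All assertions except the one about the multiplicity now follow from (\ref{formula}), Teissier's theorem, (\ref{spectrum}) and Theorem \ref{known}(c).

Let $w_i$ be the largest weight of $f$. Every monomial of $f$ has degree at least $1/w_i$. Since $f_0$ has an isolated singularity, it contains a monomial $x_i^ax_j$, possibly with $j=i$, and $a<1/w_i$. So the multiplicity of $f$ is $\lceil1/w_i\rceil$, which depends only on the weights.
\end{proof}

The Seifert form cannot be replaced by the characteristic polynomial of the monodromy in Theorem \ref{main}. Examples of the following kind are well known.

\begin{ex}\label{example}
Consider
$$
f=x_1^{13}+x_2^2+x_3^2+x_4^3,\qquad g=x_1^3x_2+x_2^2x_3+x_3^2x_1+x_4^3.
$$
Their weights are $(\frac1{13},\frac12,\frac12,\frac13)$ and $(\frac3{13},\frac4{13},\frac5{13},\frac13)$. Since $12=\frac{10}3\cdot\frac94\cdot\frac85$, all the equations (\ref{MO}) hold, so the two monodromies have the same characteristic polynomial. However, $\LL_0(f)=12$ and $\LL_0(g)=\frac{10}3$. By Corollary \ref{invariants}, the two germs are not topologically equivalent.
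\end{ex}

\end{document}
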